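\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1:}}

\begin{document}

\title{A Phase Rule for the Plateau Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a generic $d$-parameter family of simple closed curves in the boundary of a mean convex $3$-manifold, no curve bounds more than $d+1$ area minimizing disks, and the parameters with at least $k+1$ such disks form a set of Hausdorff dimension at most $d-k$. These bounds are attained in the unit ball of $\R^3$. The same holds for absolutely area minimizing surfaces. For smooth connected boundaries, not necessarily extreme, we prove the upper bounds for surfaces of fixed topological type, and for integral currents of any dimension and codimension.
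\end{abstract}

\maketitle

\section{Introduction}

Solutions of the Plateau problem exist in great generality, by the work of Douglas \cite{Do}, Rad\'o \cite{Ra} and Morrey \cite{Mo} for disks, and of Federer and Fleming for integral currents \cite{Fe}. They need not be unique, but for most boundaries they are. In $\R^3$ this was shown by Tromba \cite{Tr} for disks and by Morgan \cite{M} for absolutely area minimizing surfaces. White \cite{Wh1} treated smooth minimal submanifolds of fixed topological type. More recently, Caldini, Marchese, Merlo and Steinbr\"uchel \cite{CMMS} proved generic uniqueness for integral currents in any dimension and codimension.

For curves in the boundary of a compact, orientable, mean convex $3$-manifold $M$, Coskunuzer \cite{Co} proved generic uniqueness in the $C^0$ topology, both for disks and for absolutely area minimizing surfaces, under the assumption $H_2(M,\Z)=0$. Coskunuzer and Etg\"u \cite{CE} later removed this assumption.

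These results concern a single generic boundary. When the boundary moves, the minimizer may jump, and nonuniqueness cannot be avoided. In this paper we determine how much of it is unavoidable. Let $Q=[0,1]^d$, $d\geq0$. For a family $F=\{F_t\}_{t\in Q}$ of boundaries, put
\[
Q_k(F)=\{t\in Q \mid F_t \text{ bounds at least } k+1 \text{ minimizers}\}.
\]
By analogy with the rule of Gibbs for coexisting phases, we say that $F$ obeys the \emph{phase rule} if
\[
\dim Q_k(F)\leq d-k\quad\text{for } 1\leq k\leq d,\qquad\text{and}\qquad Q_{d+1}(F)=\emptyset .
\]
Here $\dim$ is Hausdorff dimension. A property is \emph{generic} if it holds on a countable intersection of open dense sets. Our first main result is the following.

\medskip

\noindent\textbf{Theorem \ref{extreme}:} Let $M$ be a compact, mean convex $3$-manifold, and let $r\in\{0,1,\dots,\infty\}$. A $C^r$-generic $d$-parameter family of nullhomotopic (in $M$) simple closed curves in $\partial M$ obeys the phase rule for area minimizing disks. If $M$ is orientable, the same is true for nullhomologous curves and absolutely area minimizing surfaces.

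\medskip

The case $d=r=0$ is the generic uniqueness of \cite{Co} and \cite{CE}. We take $\partial M$ to be smooth; Remark \ref{corners} covers the piecewise smooth boundaries allowed there, in full for disks and under strict mean convexity for surfaces. For smooth families, neither extremeness nor the dimension plays a role.

\medskip

\noindent\textbf{Theorem \ref{smooth}:} In any complete Riemannian manifold of dimension $n\geq3$, a generic smooth family of closed connected boundaries obeys the phase rule. This holds for area minimizing surfaces of any fixed topological type, and for area minimizing integral $m$-currents with $2\leq m<n$.

\medskip

The minimizers here may have branch points or other singularities, and they may be degenerate. The third result says that the bounds cannot be lowered.

\medskip

\noindent\textbf{Theorem \ref{sharp}:} Let $M$ be the unit ball of $\R^3$, and consider either disks or absolutely area minimizing surfaces. For every $d\geq1$ there is a nonempty $C^0$-open set of $d$-parameter families in which every smooth family $F$ has $Q_d(F)\neq\emptyset$ and $\dim Q_k(F)\geq d-k$ for $1\leq k\leq d$.

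\medskip

As far as we know, no estimate of this kind was available for three or more minimizers.

The outline of the proof is as follows. The first variation of a minimizer is given by its conormal along the boundary, and the conormal determines the minimizer; this observation goes back to Morgan \cite{M}. If $k+1$ minimizers have affinely independent conormals, then the least area function has a corner in $k$ independent directions. Such corners occur in codimension $k$, by an argument from convex analysis \cite{Za}, \cite{AAC}. Bernard and Contreras \cite{BeC} used this mechanism to bound the number of minimizing measures of a generic Lagrangian, and their theorem is the model for ours.

The difficulty is that conormals of different minimizers can be affinely dependent. We show that this has infinite codimension. A linear relation among the conormals is an extra boundary condition for the minimal surface system. It need not be elliptic, but a Vandermonde argument produces a relation among powers of the conormals which is elliptic in one direction. This bounds all derivatives of one coordinate function of the boundary, and no member of a generic family satisfies such bounds. The estimate is in the spirit of the regularity theory for junctions of minimal surfaces \cite{KNS}, \cite{Kr}, although our weights have mixed signs and the angles are not prescribed. The idea that a generic boundary is too irregular to satisfy an extra condition appears in \cite{CMMS}, where it excludes two-sided boundary points.

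Section 2 collects definitions and known results. Section 3 proves the independence of the conormals. Sections 4 and 5 prove the phase rule for smooth boundaries and for extreme curves. Section 6 gives the examples, and Section 7 contains some final remarks.

\section{Preliminaries}

A compact Riemannian $3$-manifold $M$ is \emph{mean convex} if $\partial M$ has nonnegative mean curvature with respect to the inward normal. We regard $M$ as a domain in a closed $3$-manifold $N$.

We treat four problems together. Each has a smooth ambient manifold $N$ of dimension $n$, surfaces of dimension $m<n$, and a submanifold $P\subset N$. A \emph{boundary} is an embedding of a fixed closed connected $(m-1)$-manifold in $P$. We write $\Gamma$ for both the embedding and its image.

\begin{defn}
The \emph{competitors} for $\Gamma$ are as follows.
\begin{itemize}
\item[(I)] $P=\partial M$. Competitors are continuous $W^{1,2}$ maps of the closed disk into $M$ whose boundary values parametrize $\Gamma$ monotonically.
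\item[(II)] $P=\partial M$, and $M$ is orientable. Competitors are integral $2$-currents in $M$ with boundary $\Gamma$.
\item[(III)] $P=N$ is complete, and $n\geq3$. A compact connected surface $S$ with one boundary circle is fixed. Competitors are maps $S\to N$ as in (I).
\item[(IV)] $P=N$ is complete, $2\leq m<n$, and $\Gamma$ is oriented. Competitors are compactly supported integral $m$-currents with boundary $\Gamma$.
\end{itemize}
We consider only boundaries that have a competitor. Let $A(\Gamma)$ be the infimum of the areas of competitors. A \emph{minimizer} is a competitor of area $A(\Gamma)$. In (I) and (III) we require, as usual, that it be conformal and harmonic for some conformal structure, and we identify maps that differ by a homeomorphism of the domain.
\end{defn}

In (III) and (IV) minimizers need not exist, and we count those that do. Two $C^1$-close boundaries cobound a thin cylinder in $P$, which can be attached to any competitor. So $A$ is continuous on smooth boundaries, and Lipschitz along smooth families.

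\begin{lem}\cite{MY}\label{MY}
In (I), every simple closed curve which is nullhomotopic in $M$ has a minimizer, and every minimizer is an embedded minimal disk.
\end{lem}

\begin{lem}\cite{Fe}, \cite{HSi}, \cite{Wh2}\label{abs}
In (II), a smooth boundary has a minimizer, and every minimizer is a compact, connected, smoothly embedded minimal surface with boundary $\Gamma$, taken with multiplicity one.
\end{lem}

This is usually stated for strictly mean convex $M$, so we recall why weak mean convexity is enough. Continue a minimizer $T$ across $\Gamma$ by a surface outside $M$. Locally the result is a sum, without cancellation, of boundaries of nested sets. Thus $T$ is locally a finite sum of multiplicity one currents minimizing in $M$, only one of which has boundary along $\Gamma$. By the strong maximum principle \cite{SW}, \cite[Theorem 4]{Wh3}, a summand that touches $\partial M\setminus\Gamma$ contains an open piece of it. Hence, for each component $C$ of $\partial M\setminus\Gamma$, either $T$ misses $C$ or $\pm C$ is a summand of $T$. In the second case $C$ is not a cycle, or we could discard it; so $\pm C$ spans $\Gamma$ and equals $T$. If $T$ misses every $C$, the summands without boundary avoid $\partial M$. The tangent cones of the remaining summand along $\Gamma$ are half-planes of multiplicity one \cite{HSi}, and Allard's theorem \cite{Al} applies. Interior regularity is classical, and closed components can be discarded.

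\begin{lem}\cite{Alm}, \cite[Theorem 1.6, Corollary 1.10]{DDHM}\label{DDHM}
In (IV), let $T$ be a minimizer for a smooth boundary $\Gamma$. Its interior singular set has dimension at most $m-2$. Its interior regular set is connected and has multiplicity one. Near each point of an open dense subset of $\Gamma$, $T$ is a smooth submanifold with boundary $\Gamma$.
\end{lem}

A \emph{sheet} along an open set $U\subset\Gamma$ is a smooth embedded minimal $m$-manifold in $N$ with boundary $U$. We denote its inward unit conormal by $\nu$, and the projection of $\nu$ to $TP$ by $\nu^\top$. A smooth, compactly supported vector field $X$ on $N$ is \emph{admissible} if it is tangent to $P$. Its flow takes competitors to competitors. We write $\delta\Sigma(X)=\int_\Sigma\operatorname{div}_\Sigma X$ for the first variation of area.

\begin{lem}\label{sheets}
A minimizer $\Sigma$ for a smooth boundary $\Gamma$ has a sheet near each point of an open dense subset of $\Gamma$. For admissible $X$ supported near such a point,
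\[
\delta\Sigma(X)=-\int_\Gamma\langle\nu^\top,X\rangle .
\]
\end{lem}

\begin{proof}
For (II) and (IV) use the last two lemmas. In (I) and (III) the map is smooth up to the boundary \cite{HH}. It is not constant on a boundary arc, since by conformality it would then have the Cauchy data of a constant map. So it restricts to a homeomorphism onto $\Gamma$, whose derivative is nonzero on an open dense set. There the map is an immersion, by conformality. The formula is the divergence theorem.
\end{proof}

In (III), the interior branch points are isolated and the fibers are discrete in the interior of $S$ \cite{GOR}. We also use unique continuation in the following form.

\begin{lem}\cite{Ar}\label{UC}
Two minimal graphs over the same connected domain coincide if they agree on an open subset, or if they have the same Cauchy data on an open smooth piece of the boundary.
\end{lem}

Indeed, their difference $w$ satisfies $|a^{ij}\partial_{ij}w|\leq C(|w|+|Dw|)$ with scalar elliptic coefficients, and in the second case we may extend $w$ by zero.

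A \emph{$C^r$ family} is a $C^r$ map on the product of $Q$ and the fixed $(m-1)$-manifold, each of whose slices $F_t$ is a boundary. These maps form an open subset, or a $G_\delta$ subset if $r=0$, of a completely metrizable space. So the Baire category theorem applies.

\begin{defn}
A closed set $Z$ of $C^r$ boundaries has \emph{codimension at least $k$} if, for every $d$, the $d$-parameter families $F$ with $\dim F^{-1}(Z)\leq d-k$ are dense. For $k>d$ this inequality means $F^{-1}(Z)=\emptyset$. An arbitrary set has codimension at least $k$ if it is covered by countably many such closed sets.
\end{defn}

For closed $Z$, the compact set $F^{-1}(Z)$ is upper semicontinuous in $F$. So being empty is an open condition on $F$. So is being covered by finitely many open balls whose radii satisfy $\sum\rho_i^{\,d-k+1/j}<1/j$. Hence the dense set in the definition is a $G_\delta$. To prove that the phase rule is generic, it is therefore enough to show, for each $k$, that the boundaries with at least $k+1$ minimizers have codimension at least $k$.

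\medskip

\noindent\textbf{Convention:} In Sections 3 and 4, all boundaries and families are $C^\infty$, and we work in any one of the problems (I)--(IV).

\section{Independence of the Conormals}

We first single out an exceptional class of boundaries. Its definition is local and does not mention minimizers.

\begin{defn}
A boundary $\Gamma$ is \emph{balanced} if there are sheets with conormals $\nu_0,\dots,\nu_k$ along an open set $U\subset\Gamma$, real numbers $c_i$, an integer $L\geq1$, a point $p\in U$, and a unit vector $e\in T_pP$ normal to $\Gamma$, such that
\begin{gather}
\sum_i c_i\langle\nu_i(x),E\rangle^L=0\qquad\text{for all }x\in U,\ E\in T_xP,\label{bal1}\\
\sum_i c_i\,a_i^{L-1}(1-a_i^2)\neq0,\qquad\text{where }a_i=\langle\nu_i(p),e\rangle.\label{bal2}
\end{gather}
\end{defn}

We use the convention $0^0=1$.

\begin{lem}\label{separate}
If $\Gamma$ is not balanced and $\Sigma\neq\Sigma'$ are minimizers, then $\nu^\top\neq\nu'^\top$ on an open dense subset of $\Gamma$.
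\end{lem}

\begin{proof}
Suppose that $\nu^\top=\nu'^\top$ on an open set along which both minimizers have sheets. Then $\nu=\nu'$ there: either $P=N$, or both are unit vectors pointing weakly into $M$. By Lemma \ref{UC} the two sheets agree along some open set $J\subset\Gamma$. We show that $\Sigma=\Sigma'$.

In (I), (II) and (IV), remove the singular set of $\Sigma'$ from the interior regular set of $\Sigma$. What remains is connected, by Lemmas \ref{MY}--\ref{DDHM}. The points at which $\Sigma$ and $\Sigma'$ have the same germ form a nonempty open subset of it, which is closed by Lemma \ref{UC}. By symmetry the two supports agree. Since the multiplicities are one and the boundaries are the same, $\Sigma=\Sigma'$.

In (III), let $u,v:S\to N$ be the two maps. First note that
\begin{equation}\label{noarc}
\text{no arc of $\Gamma$ lies in the interior of an embedded minimal surface.}
\end{equation}
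Otherwise there are two sheets with $\nu_1=-\nu_0$, and $\Gamma$ is balanced with $c_0=c_1=1$, $L=1$ and $e\perp\nu_0(p)$.

Let $K$ be the union of $\Gamma$ and the images of the interior branch points of $u$ and $v$. It is compact, and $K\setminus\Gamma$ is countable. Put $S_u=S\setminus u^{-1}(K)$, and define $S_v$ likewise. By \eqref{noarc}, the part of $u^{-1}(K)$ in the interior of $S$ is a countable union of points and of compact sets homeomorphic to subsets of $\Gamma$ containing no arc. So it has topological dimension zero. Hence $S_u$ is dense and meets every connected open subset of $S$ in a connected set \cite{HW}. The same holds for $S_v$.

Let $G\subset S_u\times S_v$ consist of the pairs at which $u$ and $v$ parametrize the same germ of surface. It is nonempty. The projection $G\to S_u$ is a local homeomorphism, and it is proper by Lemma \ref{UC} and the choice of $K$. So it is a finite covering.

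To find its degree, take $p\in J$ which is not the image of an interior branch point. Let $z_0,w_0\in\partial S$ be its boundary preimages under $u$ and $v$, and let $z_j\to z_0$ in $S_u$. For large $j$, the point $z_j$ has exactly one partner near $w_0$. If it had others, they would accumulate at an interior point $w$ with $v(w)=p$. The sheet of $u$ would then share open pieces, arbitrarily near $p$, with the embedded surface that $v$ parametrizes near $w$. By Lemma \ref{UC} that surface would contain an arc of $\Gamma$, contrary to \eqref{noarc}. So the degree is one. By symmetry, $G$ is the graph of a homeomorphism $h:S_u\to S_v$ with $u=v\circ h$.

The cluster set of $h$ at any $z\in S$ is connected and lies in the countable set $v^{-1}(u(z))$. It is therefore a point. So $h$ extends continuously to $S$, and so does $h^{-1}$. Thus $u$ and $v$ differ by a homeomorphism of $S$.
\end{proof}

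\begin{lem}\label{indep}
Let $\Sigma_0,\dots,\Sigma_k$ be distinct minimizers for a boundary $\Gamma$ which is not balanced. Then they have sheets along a common open set $U\subset\Gamma$ on which the vector fields $\nu_0^\top,\dots,\nu_k^\top$ are affinely independent over $\R$.
\end{lem}

\begin{proof}
By Lemma \ref{separate}, we can choose $U$ so that the $\nu_i^\top$ are distinct at each of its points. Suppose that $\sum c_i=0$ and $\sum c_i\nu_i^\top=0$ on $U$, with $c\neq0$. Put
\[
\mu_l(x,E)=\sum_i c_i\langle\nu_i(x),E\rangle^l,\qquad x\in U,\ E\in T_xP.
\]
Then $\mu_0=\mu_1=0$. For a suitable $E$ the numbers $\langle\nu_i,E\rangle$ are distinct, so by the Vandermonde determinant $\mu_0,\dots,\mu_k$ cannot all vanish. Let $\mu_{L+1}$ be the first that does not vanish identically; then $L\geq1$. Choose $p$ and $e$ with $\mu_{L+1}(p,e)\neq0$. As the $\nu_i$ are normal to $\Gamma$, we may take $e$ to be a unit normal. Now \eqref{bal1} says $\mu_L=0$, and the sum in \eqref{bal2} is
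\[
\mu_{L-1}(p,e)-\mu_{L+1}(p,e)=-\mu_{L+1}(p,e)\neq0 .
\]
So $\Gamma$ is balanced, a contradiction.
\end{proof}

It remains to show that balanced boundaries are rare. We begin with an a priori estimate. Let $q=n-m+1\geq2$, and use coordinates $(x,y)\in\R^{m-1}\times\R^q$, with $e_1=\partial/\partial y^1$. Let $B_\rho$ be the closed ball of radius $\rho$ in $\R^{m-1}$, and put $H_\rho=B_\rho\times[0,\rho]$ and $\mathcal B=B_5\times\{|y|\leq5\}$. We split a map $f:B_1\to\R^q$ as $f=(f^1,\hat f)$. A dot denotes the Euclidean product.

\begin{lem}\label{estimate}
Given $k$, $L\geq1$ and $\kappa>0$, there is an $\epsilon>0$ with the following property. Let $g$ be a smooth metric on $\mathcal B$ within $\epsilon$ of the Euclidean metric in $C^0$. For $0\leq i\leq k$, let $\omega_i\in\R^q$ be a unit vector, let $\pi_i$ be the projection onto $\omega_i^\perp$, and let $|c_i|\leq1$. Let $f:B_1\to\R^q$ and $u_i:H_1\to\omega_i^\perp$ be smooth, with $C^3$ norms at most $\epsilon$ and $u_i(x,0)=\pi_if(x)$. Suppose that the sheets
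\[
Y_i(x,s)=\big(x,\ (s+f(x)\cdot\omega_i)\,\omega_i+u_i(x,s)\big)
\]
are minimal for $g$, that $\sum c_i\,g(\nu_i,e_1)^L=0$ along the graph of $f$, and that
\[
\Big|\sum_i b_i|\pi_ie_1|^2\Big|\geq\kappa,\qquad\text{where }b_i=c_i(\omega_i\cdot e_1)^{L-1}.
\]
Then, for all positive integers $j$ and $R$,
\begin{equation}\label{tame}
\|\hat f\|_{C^{j+1}(B_1)}<R\quad\Longrightarrow\quad\|f^1\|_{C^j(B_{1/2})}\leq C(j,R),
\end{equation}
where the constants $C(j,R)$ depend only on $g,k,L,\kappa$ and the dimensions.
\end{lem}

\begin{proof}
Below, $C$ depends only on $k,L,\kappa$ and the dimensions. We view $f$ as a function on $H_1$ independent of $s$.

Minimality says that $h^{ab}\nabla_a\partial_bY_i$ is tangent to the sheet, where $h$ is the induced metric and $\nabla$ is the connection of $g$. Project this vector along the tangent plane onto $\{0\}\times\omega_i^\perp$. We get
\begin{equation}\label{pde}
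\Delta u_i=\mathsf A_i\cdot(D^2u_i,D^2f)+\mathsf B_i .
\end{equation}
Here $\mathsf A_i$ and $\mathsf B_i$ are smooth functions of $(x,s,f,u_i,Df,Du_i,\omega_i)$. The coefficient $\mathsf A_i$ involves no derivatives of $g$, and it vanishes when $g$ is Euclidean and $Df=Du_i=0$. So $|\mathsf A_i|\leq C\epsilon$.

The conormal $\nu_i$ is the normalized component of $(0,\omega_i+\partial_su_i)$ orthogonal to the graph of $f$. So the relation among the conormals, divided by $L$, has the form
\begin{equation}\label{bc}
\mathsf G(x,f,Df,\partial_su_0,\dots,\partial_su_k)=0\qquad\text{on }s=0,
\end{equation}
with $\mathsf G$ smooth in all variables and in the $\omega_i,c_i$. Linearize at the Euclidean metric with $Df=\partial_su_i=0$. A variation $w\perp\omega_i$ of $\partial_su_i$ changes $\nu_i$ by $(0,w)$. A variation of $Df$ changes $\nu_i$ by a vector in $\R^{m-1}\times\{0\}$, which is orthogonal to $e_1$. Therefore, along our solution, the derivative of $\mathsf G$ in $\partial_su_i$ is within $C\epsilon$ of $w\mapsto b_i\,e_1\cdot w$, and its derivative in $Df$ is at most $C\epsilon$.

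Fix $\alpha=1/2$ and $\rho_j=1/2+1/j$. We prove, by induction on $j\geq2$, that $f$ and the $u_i$ are bounded in $C^{j,\alpha}(H_{\rho_j})$ in terms of $\|\hat f\|_{C^{j,\alpha}(B_1)}$. This gives \eqref{tame}, and the case $j=2$ holds by hypothesis. Assume it for $j$, and let $C_j$ denote constants that may also depend on $j$, $g$ and $\|\hat f\|_{C^{j+1,\alpha}(B_1)}$.

Take cutoffs $\zeta(x)$ and $\chi(s)$ whose product is $1$ on $H_{\rho_{j+1}}$ and is supported in $\{|x|<\rho_j,\ s<\rho_j\}$. For a derivative $\partial^\beta$ of order $j-1$ in the $x$ variables, put
\[
\phi=\zeta\,\partial^\beta f,\qquad V_i=\zeta\chi\,\partial^\beta u_i,\qquad\Theta=\|\phi\|_{2,\alpha}+\sum_i\|V_i\|_{2,\alpha}<\infty .
\]
Apply $\partial^\beta$ to \eqref{pde} and \eqref{bc}, and multiply by the cutoffs. Apart from the leading terms, the first equation then contains derivatives of order at most $j$, and the second contains derivatives of order at most $j-1$. By induction these terms are bounded in $C^{0,\alpha}$ and $C^{1,\alpha}$ respectively. The error coefficients of the leading terms have supremum at most $C\epsilon$ and H\"older norms at most $C_j$. The product rule and interpolation therefore give
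\begin{equation}\label{errors}
\sum_i\|\Delta V_i\|_{0,\alpha}+\Big\|\sum_ib_i\,e_1\cdot\partial_sV_i(\cdot,0)\Big\|_{1,\alpha}\leq C\epsilon\,\Theta+C_j .
\end{equation}

Now consider the scalar function $W=\sum b_i\,e_1\cdot V_i$. By \eqref{errors} and the Schauder estimate for the Neumann problem in a half-space \cite[Chapter 6]{GT}, we have $\|W\|_{2,\alpha}\leq C\epsilon\Theta+C_j$. Since $V_i(\cdot,0)=\pi_i\phi$,
\[
W(\cdot,0)=\Big(\sum_ib_i|\pi_ie_1|^2\Big)\phi^1+\ell(\hat\phi),
\]
where $\ell$ is a linear form of norm at most $C$. Also $\|\hat\phi\|_{2,\alpha}\leq C_j$. Hence $\|\phi\|_{2,\alpha}\leq C\epsilon\Theta+C_j$. The Schauder estimate for the Dirichlet problem gives the same bound for each $V_i$. So $\Theta\leq C\epsilon\Theta+C_j$. We fix $\epsilon$, independently of $j$, so that $C\epsilon\leq1/2$, and obtain $\Theta\leq2C_j$.

This controls, in $C^{0,\alpha}(H_{\rho_{j+1}})$, the derivatives of order $j+1$ with at most two $s$-derivatives. For the others, solve \eqref{pde} for $\partial_s^2u_i$, differentiate, and use induction on the number of $s$-derivatives.
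\end{proof}

\begin{lem}\label{rare}
The balanced boundaries are covered by countably many closed sets $\mathcal K$, each of which is avoided by a dense set of $d$-parameter families for every $d$.
\end{lem}

\begin{proof}
Fix countably many charts of $N$ covering $P$. In (I) and (II), choose them so that $M=\{y^q\geq0\}$. Compose them with all rational affine maps, preserving this half-space in (I) and (II), and keep the resulting charts whose range contains $\mathcal B$. In each chart we allow the metric to be multiplied by a positive rational number. Note that $e_1$ is always tangent to $P$.

Choose such a chart and metric $g$, together with $k$, $L$ and a rational $\kappa$, so that $g$ satisfies the hypothesis of Lemma \ref{estimate}. Let $\mathcal K$ be the set of boundaries containing the graph of a smooth map $f:B_1\to\R^q$ which has $\|f\|_{C^1}\leq1$ and satisfies \eqref{tame} for all $j$ and $R$. There are countably many such sets.

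By the inverse function theorem, if $\Gamma$ ranges over a compact set of boundaries, then the maps $f$ with $\|f\|_{C^1}\leq2$ whose graphs lie in some $\Gamma$ form a compact subset of $C^\infty(B_1)$. Since \eqref{tame} is a closed condition, $\mathcal K$ is closed.

\claim{1} Every balanced boundary belongs to some $\mathcal K$.

\smallskip

Normalize so that $|c_i|\leq1$. Take an orthonormal frame at $p$ whose first $m-1$ vectors span $T_p\Gamma$ and whose next vector is $e$. In (I) and (II), let the last vector be the inward normal of $\partial M$. Choose charts from our collection whose scales tend to zero, whose centers approach $p$ faster than the scale, and whose normalized frames converge to this frame.

In these charts the rescaled metrics converge to the Euclidean one. The sheets converge smoothly to the half-planes $\R^{m-1}\times[0,\infty)\omega_i$, where $\omega_i$ represents $\nu_i(p)$. So they eventually have the form $Y_i$, with $f$ and $u_i$ as small as we wish. Condition \eqref{bal1} gives the relation required in Lemma \ref{estimate}. Since $|\pi_ie_1|^2=1-a_i^2$, condition \eqref{bal2} gives $\kappa$. The lemma now proves the claim.

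\claim{2} The families that avoid $\mathcal K$ are dense.

\smallskip

Let $F$ be a family, and let $\mathcal C\subset C^\infty(B_1)$ be the compact set of maps with $C^1$ norm at most $2$ whose graphs lie in some $F_t$. Fix a cutoff $\vartheta(y)$ equal to $1$ for $|y|\leq3$ and to $0$ for $|y|\geq4$. For a smooth function $h$ supported in $B_{1/2}$ and small in $C^1$, the map
\[
\Psi_h(x,y)=(x,\ y+\vartheta(y)h(x)e_1)
\]
extends by the identity to a diffeomorphism of $N$ preserving $P$.

Suppose that $\Psi_h\circ F_t\in\mathcal K$ for some $t$, with graph $f$. Then $f-he_1\in\mathcal C$. So every $C^j$ norm of $\hat f$ is bounded, independently of $h$ and $t$. By \eqref{tame}, the same is true of $f^1$ on $B_{1/2}$. Hence $h=f^1-(f^1-h)$ satisfies $\|h\|_{C^j}\leq D_j$ for all $j$, with constants $D_j$ independent of $h$. But a basic neighborhood of $0$ in $C^\infty$ restricts only finitely many derivatives, so it contains an $h$ violating one of these bounds. For this $h$, the family $\Psi_h\circ F$ avoids $\mathcal K$.
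\end{proof}

\section{The Phase Rule for Smooth Boundaries}

\begin{thm}\label{smooth}
In each of the problems (I)--(IV), the smooth boundaries with at least $k+1$ minimizers have codimension at least $k$. Consequently, a generic smooth $d$-parameter family obeys the phase rule.
\end{thm}

\begin{proof}
By Lemma \ref{rare}, we need only consider boundaries that are not balanced.

Among all $k$-tuples $X=(X_1,\dots,X_k)$ of admissible fields with pairwise disjoint supports, fix a countable $C^1$-dense subset. For $X$ in this subset and $s\in\R^k$, let $\Phi_s$ be the time-one flow of $\sum s_aX_a$. The supports are disjoint, so $\Phi_s\Phi_{s'}=\Phi_{s+s'}$. For rational $\xi\in\R^k$ and $\lambda>0$, let $Z(X,\xi,\lambda)$ be the set of boundaries such that
\begin{equation}\label{corner}
A(\Phi_s\Gamma)\leq A(\Gamma)+\xi\cdot s-\lambda|s|\qquad\text{for all }|s|\leq\lambda .
\end{equation}
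These countably many sets are closed, since $A$ is continuous.

\claim{1} If $\Gamma$ is not balanced and has distinct minimizers $\Sigma_0,\dots,\Sigma_k$, then $\Gamma$ lies in some $Z(X,\xi,\lambda)$.

\smallskip

By Lemma \ref{indep}, the fields $w_i=\nu_i^\top-\nu_0^\top$, $1\leq i\leq k$, are linearly independent on $U$. So there are points $x_a\in U$ and vectors $E_a\in T_{x_a}P$ with $\det\langle w_i(x_a),E_a\rangle\neq0$. By continuity we may take the $x_a$ distinct. Let $X_a$ be an admissible bump field concentrated near $x_a$ in the direction $E_a$. By Lemma \ref{sheets}, the points
\[
\xi_i=\big(\delta\Sigma_i(X_1),\dots,\delta\Sigma_i(X_k)\big),\qquad0\leq i\leq k,
\]
are the vertices of a $k$-simplex in $\R^k$. This persists when $X$ is replaced by a nearby tuple from our countable set.

Let $\xi$ be a rational interior point of the simplex. Then $\min_i(\xi_i-\xi)\cdot s\leq-c|s|$ for some $c>0$ and all $s$. Therefore
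\[
A(\Phi_s\Gamma)\leq\min_i\Area(\Phi_s\Sigma_i)\leq A(\Gamma)+\xi\cdot s-c|s|+O(|s|^2),
\]
which gives \eqref{corner} for small $\lambda$.

\claim{2} The set $Z=Z(X,\xi,\lambda)$ has codimension at least $k$.

\smallskip

Let $F$ be a $d$-parameter family. For $|\sigma|\leq\lambda/2$ put $a(t,\sigma)=A(\Phi_\sigma F_t)$. This function is Lipschitz, say with constant $\Lambda$. Suppose that $\Phi_\sigma F_t$ and $\Phi_{\sigma'}F_{t'}$ both belong to $Z$. By \eqref{corner},
\begin{align*}
a(t,\sigma')&\leq a(t,\sigma)+\xi\cdot(\sigma'-\sigma)-\lambda|\sigma'-\sigma|,\\
a(t',\sigma)&\leq a(t',\sigma')+\xi\cdot(\sigma-\sigma')-\lambda|\sigma'-\sigma|.
\end{align*}
Adding these, we get $\lambda|\sigma-\sigma'|\leq\Lambda|t-t'|$. So the pairs $(t,\sigma)$ with $\Phi_\sigma F_t\in Z$ form the graph of a Lipschitz map $\psi$ from a compact subset of $Q$ to $\R^k$. Moreover $(\Phi_\sigma\circ F)^{-1}(Z)=\psi^{-1}(\sigma)$.

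If $k>d$, the image of $\psi$ has measure zero, so $\psi^{-1}(\sigma)$ is empty for almost every $\sigma$. If $k\leq d$, then $\psi^{-1}(\sigma)$ has finite $(d-k)$-dimensional measure for almost every $\sigma$, by the coarea inequality \cite[2.10.25]{Fe}. Since $\Phi_\sigma\circ F\to F$ as $\sigma\to0$, the claim follows, and with it the theorem.
\end{proof}

\section{The Phase Rule for Extreme Curves}

In this section we pass to arbitrary simple closed curves in (I) and (II). A curve that is nullhomotopic in $M$ preserves orientation, so it is two-sided in $\partial M$. The same holds for every curve when $M$ is orientable.

In (II) we must say what spans a curve $\Gamma$ that is not smooth. Take a smooth parallel curve $\Gamma'$ to its left, and let $R\subset\partial M$ be the open annulus between them, oriented so that formally $\partial R=\Gamma-\Gamma'$. A rectifiable current $T$ in $M$ is a competitor if $\partial(T-R)=\Gamma'$. This does not depend on $\Gamma'$, and it is the usual notion for smooth $\Gamma$.

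By Lemma \ref{MY}, a minimizing disk is determined by its associated current. So in both problems we regard minimizers as currents. Choose continuous $2$-forms $\theta_j$ dense in the unit ball of the supremum norm, and put $\|T\|_*=\sum_{j\geq1}2^{-j}|T(\theta_j)|$. This norm is bounded by the mass, and it metrizes weak convergence on sets of bounded mass.

\begin{lem}\label{compact}
Let simple closed curves $\Gamma_j$ converge in $C^0$ to a smooth boundary $\Gamma$, and let $\Sigma_j$ be a minimizer for $\Gamma_j$. Then a subsequence converges as currents to a minimizer for $\Gamma$, and the areas converge.
\end{lem}

\begin{proof}
Let $U_\epsilon\subset\partial M$ be the $\epsilon$-neighborhood of $\Gamma$, and let $\Gamma^\epsilon$ be one of its boundary curves, the left one in (II). For large $j$, the curves $\Gamma_j$ and $\Gamma^\epsilon$ cobound an annulus $R_j\subset U_\epsilon$. Attaching $R_j$ to competitors for $\Gamma^\epsilon$ gives $A(\Gamma_j)\leq A(\Gamma^\epsilon)+\Area(U_\epsilon)$. Hence $\limsup A(\Gamma_j)\leq A(\Gamma)$.

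In (II), fix $\epsilon$. The integral currents $\Sigma_j-R_j$ have boundary $\Gamma^\epsilon$ and bounded mass, and the $R_j$ converge in mass to the annulus between $\Gamma$ and $\Gamma^\epsilon$. The result follows from the Federer--Fleming compactness theorem and the lower semicontinuity of mass.

In (I), parametrize $\Sigma_j$ by conformal harmonic maps $u_j$ satisfying a three-point condition. By the Courant--Lebesgue lemma, a subsequence of the boundary values converges uniformly to a monotone parametrization of $\Gamma$. By \cite{SU}, a further subsequence converges weakly in $W^{1,2}$, and smoothly off finitely many interior points, to a conformal harmonic map $u$ with values in $M$. A finite energy harmonic map of the disk with continuous boundary values is continuous up to the boundary \cite{Qi}. So $u$ is a competitor, and
\[
A(\Gamma)\leq\Area(u)\leq\liminf\Area(u_j)\leq A(\Gamma).
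\]
Thus $u$ is a minimizer and the energies converge. The convergence is then strong in $W^{1,2}$, which implies convergence as currents.
\end{proof}

\begin{lem}\label{approx}
Smooth families of simple closed curves are dense among $C^r$ families.
\end{lem}

\begin{proof}
For $r\geq1$ we mollify. Let $F$ be a $C^0$ family. It lifts to a family $\hat F$ in the covering of a component of $\partial M$ that corresponds to the cyclic group generated by the curves. This covering is orientable with cyclic fundamental group, so it is conformally a domain in the Riemann sphere.

Let $f_t$ be the Riemann map of the unit disk onto the Jordan domain to the left of $\hat F_t$, normalized to agree with $\hat F_t$ at three fixed points of the circle. By Rad\'o's theorem \cite[Theorem 2.11]{Po}, $f_t$ depends continuously on $t$, uniformly on the closed disk. So $\varphi_t=f_t^{-1}\circ\hat F_t$ is a continuous family of circle homeomorphisms. Mollifying their lifts to $\R$ gives nearby diffeomorphisms $\tilde\varphi_t$.

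For $\rho<1$ close to $1$, the curves $z\mapsto f_t(\rho\,\tilde\varphi_t(z))$ are smooth embeddings, uniformly close to $\hat F_t$, and they vary continuously in $C^\infty$. The covering projection is injective on a neighborhood of $\hat F_t$ whose size is uniform in $t$. So these curves project to embeddings in $\partial M$. Finally, we smooth the dependence on $t$.
\end{proof}

\begin{thm}\label{extreme}
In problems (I) and (II), for every $r\in\{0,1,\dots,\infty\}$, the $C^r$ simple closed curves with at least $k+1$ minimizers have codimension at least $k$. Consequently, a generic $C^r$ family obeys the phase rule.
\end{thm}

\begin{proof}
Let $Y_j$ be the set of $C^r$ curves having $k+1$ minimizers at mutual distance at least $1/j$ in the norm $\|\cdot\|_*$. The closures $\overline{Y_j}$ cover the set in question. By Lemma \ref{compact}, a smooth curve in $\overline{Y_j}$ belongs to $Y_j$. Hence $F^{-1}(\overline{Y_j})\subset Q_k(F)$ for every smooth family $F$. By Theorem \ref{smooth} and Lemma \ref{approx}, the smooth families that obey the phase rule are dense among $C^r$ families. So each $\overline{Y_j}$ has codimension at least $k$.
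\end{proof}

\begin{rmk}\label{corners}
For disks, the theorem also holds when $\partial M$ is piecewise smooth in the sense of \cite{MY}, where Lemma \ref{MY} is proved in that generality. Then $\partial M$ is a subcomplex of a smooth triangulation of $N$. Give it a smooth structure compatible with this triangulation, and use that structure to define $C^r$ curves. The inclusion in $N$ is bi-Lipschitz, and it is smooth off the $1$-skeleton $G$.

A dense set of smooth families has no member contained in $G$. Indeed, for distinct $z_0,\dots,z_d\in S^1$, by transversality the map $t\mapsto(F_t(z_0),\dots,F_t(z_d))$ generically misses $G^{d+1}$, which has codimension $d+1$. For the remaining curves, apply Sections 3 and 4 with $P=\partial M\setminus G$, taking sheets along $\Gamma\cap P$ and using charts and vector fields supported away from $G$. The function $A$ is still Lipschitz along smooth families, and the present section is unchanged.

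The same argument applies to (II) whenever Lemma \ref{abs} holds with boundary smoothness required only off $G$. This is the case for strictly mean convex $M$; see \cite[Section 2]{BoC}.
\end{rmk}

\section{Sharpness}

\begin{thm}\label{sharp}
Let $M$ be the unit ball of $\R^3$, and consider problem (I) or (II). For every $d\geq1$ there is a smooth $d$-parameter family $F$ such that every smooth family $F'$ sufficiently $C^0$-close to $F$ has the following property: for $1\leq k\leq d$, the set $Q_k(F')$ meets every slice $[0,1]^k\times\{(t_{k+1},\dots,t_d)\}$. In particular, $Q_d(F')\neq\emptyset$ and $\dim Q_k(F')\geq d-k$.
\end{thm}

\begin{proof}
We construct paths of curves along which the minimizer must jump, and then join $d$ of them.

\claim{1} Every small spherical cap contains in its interior a smooth curve with exactly two minimizers.

\smallskip

By \cite{BoC}, the curves whose absolutely area minimizing surfaces all have positive genus form a $C^0$-open dense set. Choose a smooth one, $\Gamma_{1/2}$, inside the cap. It also bounds an embedded minimal disk, so it bounds two different connected embedded minimal surfaces.

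Include it in a smooth foliation $\{\Gamma_\tau\}_{\tau\in[0,1]}$ of an annulus in the cap, running from a tiny round circle to a round circle near the rim. The convex hulls of $\Gamma_0$ and $\Gamma_1$ miss that of $\Gamma_{1/2}$. All these properties survive a small smooth perturbation, except the roundness, which we no longer need. So by Theorem \ref{smooth} we may assume that each $\Gamma_\tau$ has at most two minimizers.

Suppose that each has only one, $\Sigma_\tau$. We use the standard sweeping argument. By Lemma \ref{compact} and the monotonicity formula, $\Sigma_\tau$ varies continuously, both as a current and in Hausdorff distance. Let $W_\tau$ be the closed region bounded by $\Sigma_\tau$ and the disk in the cap enclosed by $\Gamma_\tau$. Let $\Xi$ be any compact connected embedded minimal surface with boundary $\Gamma_{1/2}$. It misses $W_0$. A first contact with $\Sigma_\tau$ at some $\tau<1/2$ would be interior and one-sided, which the maximum principle forbids. So $\Xi$ misses the interior of $W_{1/2}$. Sweeping down from $\tau=1$ gives $\Xi\subset W_{1/2}$. Hence $\Xi=\Sigma_{1/2}$, although there are two choices of $\Xi$. This proves the claim.

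\claim{2} Let $\Gamma$ be as in Claim 1, with minimizers $\Sigma_0,\Sigma_1$, and let $10\rho=\|\Sigma_0-\Sigma_1\|_*$. There are $\eta>0$ and a smooth path $\{\Gamma_\tau\}_{\tau\in[0,1]}$ in the cap, moving only a short arc of $\Gamma$, with the following property. Every competitor for $\Gamma_\tau$ of area at most $A(\Gamma_\tau)+\eta$ is within $2\rho$ of $\Sigma_0$ or of $\Sigma_1$. The first alternative holds for $\tau=0$, and the second for $\tau=1$.

\smallskip

The conormals of $\Sigma_0$ and $\Sigma_1$ differ somewhere, because the proof of Lemma \ref{separate} for (I) and (II) applies to every smooth boundary. So there is an admissible field $X$ with small support and $\delta\Sigma_0(X)>\delta\Sigma_1(X)$. Let $\Phi_s$ be its flow. By Lemma \ref{compact}, the minimizers $\Sigma^s$ for $\Phi_s\Gamma$ accumulate only at $\Sigma_0$ and $\Sigma_1$ as $s\to0$. Since the areas converge, so do the first variations. Now
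\[
A(\Gamma)+s\,\delta\Sigma^s(X)-O(s^2)\leq A(\Phi_s\Gamma)\leq A(\Gamma)+\min_i s\,\delta\Sigma_i(X)+O(s^2),
\]
where the first inequality uses the competitor $\Phi_{-s}\Sigma^s$. Hence $\Sigma^s\to\Sigma_0$ as $s\uparrow0$, and $\Sigma^s\to\Sigma_1$ as $s\downarrow0$. So a short path $\Phi_s\Gamma$, $|s|\leq s_0$, has the required property for minimizers, with $\rho$ in place of $2\rho$.

The existence of $\eta$ follows by compactness. Indeed, in $\R^3$ the direct method shows that minimizing sequences subconverge as currents to minimizers. For disks, one first reparametrizes them to be almost conformal \cite{Mo}; the energies then converge, so the convergence is strong in $W^{1,2}$. This proves the claim.

\medskip

Now choose $p_1,\dots,p_d\in\partial M$ and $\epsilon>0$ so that the balls $B(p_j,3\epsilon)$ are disjoint. In a cap inside $B(p_j,\epsilon)$, take a path $\Gamma^j_\tau$ as in Claim 2, with data $\Sigma^j_0,\Sigma^j_1,\rho_j,\eta_j$. Join the disks in $\partial M$ enclosed by consecutive curves with disjoint thin bands, away from the moving arcs, and round the corners. Let $F_t$ be the resulting band sum of $\Gamma^1_{t_1},\dots,\Gamma^d_{t_d}$. We take the total area of the bands to be less than a number $\beta$ with $4\beta\leq\min\eta_j$ and $2\beta\leq\min\rho_j$. If a smooth family $F'$ is $C^0$-close enough to $F$, then $F'_t$ and $F_t$ are essential curves in one thin annulus, so they are joined by a homotopy of area at most $\beta$.

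Let $\psi\geq0$ be smooth, with $\psi(s)=s$ on $[0,\epsilon]$, $\psi=0$ on $[3\epsilon,\infty)$ and $|\psi'|\leq1$. The map
\[
\Pi_j(z)=p_j+\psi(|z-p_j|)\,\frac{z-p_j}{|z-p_j|}
\]
is a smooth $1$-Lipschitz map of $M$ into itself. It is the identity on $B(p_j,\epsilon)$ and constant outside $B(p_j,3\epsilon)$. Hence $\sum_j\Area(\Pi_j\Sigma)\leq\Area(\Sigma)$ for every surface $\Sigma$.

Let $\Sigma$ be a minimizer for $F'_t$, and put $A_j=A(\Gamma^j_{t_j})$. Joining minimizers for the $\Gamma^j_{t_j}$ by the bands and the homotopy shows that $\Area(\Sigma)\leq\sum A_j+2\beta$. Conversely, by adding area at most $2\beta$ we extend $\Sigma$ to a surface $\tilde\Sigma$ whose boundary consists of the curves $\Gamma^j_{t_j}$ and of connecting arcs traversed back and forth. The map $\Pi_j$ fixes the $j$th curve and sends the others to $p_j$, and the doubled arcs can be removed at no cost in area. So $\Pi_j\tilde\Sigma$ gives a competitor for $\Gamma^j_{t_j}$.

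The areas of these competitors add up to at most $\sum A_j+4\beta$, so the $j$th has area at most $A_j+\eta_j$. By Claim 2, the current $\Pi_j\Sigma$ is within $3\rho_j$ of $\Sigma^j_{\sigma_j}$ for exactly one $\sigma_j\in\{0,1\}$. Moreover $\sigma_j=t_j$ if $t_j\in\{0,1\}$. We call $\sigma=(\sigma_1,\dots,\sigma_d)$ the label of $\Sigma$.

Fix $k$ and $t_{k+1},\dots,t_d$. For each word in $\{0,1\}^k$, consider the set of $(t_1,\dots,t_k)$ for which $F'_t$ has a minimizer whose label begins with that word. These sets cover $[0,1]^k$. They are closed by Lemma \ref{compact}, and none of them meets two opposite faces. By Lebesgue's covering theorem \cite{HW}, some point belongs to $k+1$ of them. The corresponding curve has $k+1$ minimizers with different labels. Thus $Q_k(F')$ projects onto $[0,1]^{d-k}$, which gives the dimension bound.
\end{proof}

\section{Concluding Remarks}

Theorems \ref{smooth} and \ref{sharp} together show that, on a nonempty open set of smooth families in the unit sphere, a generic family has $\dim Q_k(F)=d-k$ for all $1\leq k\leq d$. The largest number of minimizers in such a family is exactly $d+1$. We have proved sharpness only for two-dimensional surfaces.

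The connectedness of the boundary cannot be dropped. If we omit the bands in Section 6, the maps $\Pi_j$ show that any sum of minimizing currents for the $d$ components is minimizing. The choices are then independent, and the Poincar\'e--Miranda theorem gives a member with $2^d$ minimizers in every nearby family. For a connected boundary, unique continuation ties the choices together, and $2^d$ drops to $d+1$.

The method of \cite{Co} rests on the disjointness of minimizers, and it is noted there that this can fail in a fixed topological class. Our upper bounds use no disjointness, which is why they extend to problems (III) and (IV). On the other hand, that method shows that \emph{every} foliation of an annulus has only countably many leaves of nonuniqueness, whereas our results concern generic families. We do not know whether $Q_k(F)$ is countably $(d-k)$-rectifiable for a generic smooth family when the minimizers may be singular.

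\end{document}
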